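\documentclass[leqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cb}{\mathfrak{b}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\cq}{\mathfrak{q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Contact hypersurfaces and Hopf hypersurfaces]{Contact hypersurfaces and Hopf hypersurfaces\\ in Hermitian symmetric spaces}
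\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve two local classification problems for real hypersurfaces in Hermitian symmetric spaces of arbitrary rank. First, we classify the contact hypersurfaces in all simply connected Hermitian symmetric spaces of complex dimension at least three. They are open parts of homogeneous hypersurfaces, apart from one new series in products of a complex projective space and a space of non-compact type. Second, we classify all Hopf hypersurfaces in irreducible Hermitian symmetric spaces of compact type. Each of them comes either from a complex Legendrian submanifold of the adjoint variety or from an orbit of a complexified symmetric subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The questions studied here come from almost contact geometry. Let $(\bar M,g,J)$ be a K\"ahler manifold of complex dimension $n$, and let $M$ be a smooth immersed real hypersurface with shape operator $A$ and induced almost contact metric structure $(\phi,\xi,\eta,g)$. One calls $M$ a Hopf hypersurface if $A\xi=\alpha\xi$ for a function $\alpha$, the Hopf principal curvature. One calls $M$ a contact hypersurface if $d\eta=2f\,g(\phi\,\cdot,\cdot)$ for a function $f$ without zeros. By Okumura \cite{Ok66} this is equivalent to
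\[
A\phi+\phi A=2f\phi .
\]
Contact hypersurfaces are Hopf hypersurfaces. Berndt \cite{Be22} names their determination as a natural problem, and it motivates his construction of hypersurfaces with $f=0$ in the complex hyperbolic quadric ${Q^n}^*$.

Contact hypersurfaces have been classified in the complex space forms \cite{Ok66,Ko79,Ve87}, in the complex Grassmannians of rank two and their duals \cite{Su06,BLS13,LL15}, and in the quadrics $Q^n$ and ${Q^n}^*$ \cite{BS15,BS22}. The proofs use an explicit formula for the curvature tensor of the space in question, and Klein and Suh \cite{KS17} considered a full classification to be out of reach. Our first result provides it, with no assumption on the rank, the type or the irreducibility of $\bar M$, or on the completeness or the mean curvature of $M$.

We need two notions. Let $\bar M$ be a Hermitian symmetric space without Euclidean factor. A real form is a connected complete totally geodesic Lagrangian submanifold. The real forms $\Sigma$ of rank one are (see \cite{Le79})
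\begin{gather*}
\RR P^d\subset \CC P^d,\quad S^d\subset Q^d,\quad \CC P^d\subset \CC P^d\times \CC P^d,\\
\mathbb{H}P^d\subset G_2(\CC^{2d+2}),\quad \mathbb{O}P^2\subset E_6/Spin_{10}U_1,
\end{gather*}
and their non-compact duals. All tangent vectors of such a $\Sigma$ have the same holomorphic sectional curvature, which we write as $4\kappa_\Sigma$. We call a unit vector $e$ \emph{balanced} if $\bar R(Je,e)$ is invertible and maps $e$ into $\RR Je$. In a space of non-compact type the balanced vectors form one orbit of the isometry group. In ${Q^n}^*$ they are the $\mathfrak A$-principal vectors.

\begin{thm}\label{thmA}
Let $\bar M$ be a simply connected Hermitian symmetric space with $n\geq3$, possibly reducible and possibly with a Euclidean factor. A connected real hypersurface in $\bar M$ is a contact hypersurface if and only if, after multiplying the metric by a constant, it is an open part of one of the following:
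\begin{enumerate}
\item[\rm(i)] a geodesic sphere in $\CC^n$, $\CC P^n$ or $\CC H^n$, or a tube around a Lagrangian $\RR^n\subset\CC^n$;
\item[\rm(ii)] a tube around a totally geodesic $\CC H^{n-1}\subset\CC H^n$ or ${Q^{n-1}}^*\subset{Q^n}^*$;
\item[\rm(iii)] a tube around a real form $\Sigma$ of rank one, with radius less than $\pi/(4\sqrt{\kappa_\Sigma})$ if $\kappa_\Sigma>0$;
\item[\rm(iv)] a horosphere with balanced normal vectors in a space of non-compact type;
\item[\rm(v)] the hypersurface
\[
M_\Sigma=\{(x,y):\cosh(\sqrt2\,d(y,\Sigma))=\sqrt2\cos d(x,o)\}\subset \CC P^a(4)\times\bar M_2,
\]
where $a\geq1$, $o\in\CC P^a(4)$, $\bar M_2$ is of non-compact type, and $\Sigma\subset\bar M_2$ is a real form of rank one with $\kappa_\Sigma=-\frac12$.
\end{enumerate}
\end{thm}

The hypersurfaces (i)--(iv) are homogeneous, and examples of these kinds are familiar from the work cited above. The hypersurfaces (v) appear to be new. They are complete and have non-constant mean curvature.

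Our second result concerns arbitrary Hopf hypersurfaces. In $\CC P^n$ the function $\alpha$ is constant (Maeda \cite{Ma76}), and Cecil and Ryan \cite{CR82} proved that a Hopf hypersurface is a tube around a complex submanifold wherever its focal map has constant rank. Kimura \cite{Ki14} related these hypersurfaces to the quaternionic geometry of $G_2(\CC^{n+1})$. In higher rank, Hopf hypersurfaces have been classified only under additional hypotheses (see \cite{BS22}). Li, Tamaru and Yao \cite{LTY25} record that the problem is open even for those in $Q^n$ with $\mathfrak A$-isotropic normal vectors.

Let $\bar M=G/K$ be irreducible of compact type, with maximal holomorphic sectional curvature $4$. We regard each tangent space as a subspace of the Lie algebra $\cg$, using the Cartan decomposition at its base point. A tangent vector $u$ has singular values $u_a\geq 0$ and a rank (see Section \ref{hss}). For Grassmannians these are the usual notions for matrices, and in $Q^n$ the vectors of rank one are the $\mathfrak A$-isotropic ones. We use two constructions.

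The adjoint variety $\calZ$ is the closed $G^\CC$-orbit in $\PP(\cg^\CC)$. It is a complex contact manifold. For a complex Legendrian submanifold $\Lambda\subset\calZ$ and $0<r\leq\frac\pi4$ we put
\[
M_r(\Lambda)=\{\exp(ru): u \text{ a unit vector of rank one with } [u+iJu]\in\Lambda\}.
\]
For a complex submanifold $N\subset\bar M$ and $0<\rho<1$ we define the \emph{modified tube}
\[
T_\rho(N)=\Big\{\exp(u): u\in\nu N,\ \max_a u_a<\tfrac\pi4,\ \prod_a\cos(2u_a)=\rho\Big\}.
\]

\begin{thm}\label{thmB}
Let $M$ be a connected Hopf hypersurface in an irreducible Hermitian symmetric space $\bar M=G/K$ of compact type, $n\geq2$. Then $M$ is real analytic, and exactly one of the following holds.
\begin{enumerate}
\item[\rm(A)] All unit normal vectors of $M$ have rank one, $|\alpha|=2\cot(2r)$ is constant, and $M$ is locally of the form $M_r(\Lambda)$.
\item[\rm(B)] Some normal vector has rank at least two, and an open dense subset of $M$ lies in a modified tube $T_\rho(O)$. Here $O$ is a non-open orbit in $\bar M$ of the complexification $H^\CC$ of a connected symmetric subgroup $H\subset G$.
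\end{enumerate}
Conversely, every $M_r(\Lambda)$ and every $T_\rho(O)$ is a Hopf hypersurface wherever the exponential map that parametrizes it is an immersion.
\end{thm}

Thus the first class depends on arbitrary holomorphic functions. The second is rigid, since up to congruence there are only finitely many orbits $O$. For $\CC P^n$ only (A) occurs, and we recover the theorem of Cecil and Ryan. Maeda's theorem fails in every space of higher rank (Corollary \ref{sphere}). In its place, if $\alpha\not\equiv 0$ and $t_a$ are the singular values of the unit normal vector, then $\prod_a(1+4t_a^2/\alpha^2)$ is constant. We do not classify general Hopf hypersurfaces in spaces of non-compact type.

Here is the plan of the paper. In Section \ref{shape} we differentiate the Codazzi equation along the Reeb flow, and in Section \ref{hss} we describe the curvature of $\bar M$ by Jordan triples. In Section \ref{hopf} we show that $\xi\alpha=0$. For Grassmannians of rank two this step is due to Lee and Loo \cite{LL15}, who used it in a similar way. Theorem \ref{thmA} is proved in Sections \ref{hom} and \ref{inhom}. Modified tubes are studied in Section \ref{tubes}, and Sections \ref{rankone} and \ref{higher} treat the two cases of Theorem \ref{thmB}. The rigidity in case (B) comes from a Lagrangian Gauss map, analogous to the one for hypersurfaces in spheres \cite{Pa97}, and from Yamaguchi's theorem on flag manifolds \cite{Ya93}.

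\section{The shape operator on the maximal complex subbundle}\label{shape}

Let $\bar M$ be a Hermitian symmetric space with curvature tensor $\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$. Complex numbers act on tangent vectors through $J$. The parallel tensor
\[
\{x,y,z\}=\tfrac12\big(\bar R(x,y)z-J\bar R(Jx,y)z\big)
\]
is symmetric and complex linear in $x,z$ and antilinear in $y$. We have $\bar R(x,y)z=\{x,y,z\}-\{y,x,z\}$, and $g(\{x,y,z\},w)$ is symmetric in $y,w$. The operators
\[
D_ux=\{u,u,x\},\qquad P_ux=\{u,x,u\}
\]
are symmetric with respect to $g$, and the Jacobi operator $\bar R(\cdot,u)u$ is $\bar R_u=D_u-P_u$.

Let $M$ be a real hypersurface with local unit normal field $\zeta$, and put $e=-\zeta$. Then
\[
\bar\nabla_Xe=AX,\qquad \xi=Je,\qquad \nabla_X\xi=\phi AX,
\]
and $d\eta=g((A\phi+\phi A)\,\cdot,\cdot)$. Let $\calC=(\CC e)^\perp$ be the maximal complex subbundle of $TM$. We write $D$ and $P$ for the compressions of $D_e$ and $P_e$ to $\calC$, and $b$ for the $\calC$-component of $\{e,e,e\}$.

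If $M$ is Hopf, we decompose
\[
A|_\calC=B+S
\]
into its complex linear part $B$ and its antilinear part $S$. Then $A\phi+\phi A=2JB$ on $\calC$. So the contact hypersurfaces are the Hopf hypersurfaces for which $B$ is a nowhere vanishing scalar $f$. For $n\geq3$ this scalar is constant \cite[Proposition 2.5]{BS15}, and we orient $M$ so that $f>0$. A prime denotes differentiation along $\xi$.

\begin{prop}
On a Hopf hypersurface we have, with $E=PS+SP$,
\begin{gather}
\grad\alpha=\alpha'\xi-2b,\label{grad}\\
B^2-\alpha B-S^2=D,\qquad BS=SB,\label{quad}\\
BP=PB,\qquad J(PS-SP)=-\alpha'B,\label{first}\\
\alpha E-2P^2=\alpha''B,\qquad \alpha'E=(\alpha'''+\alpha^2\alpha')B.\label{second}
\end{gather}
\end{prop}

\begin{proof}
Since $e'=\alpha Je$, the bundle $\calC$ is parallel along the Reeb curves, and
\begin{equation}\label{flow}
D'=0,\qquad P'=2\alpha JP,\qquad b'=\alpha Jb .
\end{equation}
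For $X\in\calC$ the Codazzi equation $(\nabla_XA)\xi-(\nabla_\xi A)X=\bar R(X,\xi)e$ reads
\[
(X\alpha)\xi+(\alpha-A)JAX-A'X=-J(D_e+P_e)X .
\]
Its $\xi$-component gives \eqref{grad}. Its $\calC$-component is
\[
B'+S'=J(D+\alpha B-B^2+S^2)+J(SB-BS)+J(\alpha S+P).
\]
The left side and the last term are symmetric. The other two terms are skew-symmetric, one linear and one antilinear. This gives \eqref{quad}, $B'=0$ and $S'=J(\alpha S+P)$. Differentiating \eqref{quad} yields \eqref{first}. Next,
\[
(PS)'=J(\alpha PS-P^2),\qquad (SP)'=-J(\alpha SP-P^2),\qquad (P^2)'=0,
\]
so that $E'=-\alpha\alpha'B$. Two differentiations of the second equation in \eqref{first} now give \eqref{second}.
\end{proof}

\section{Hermitian symmetric spaces}\label{hss}

We recall the spectral and Peirce decompositions of positive Hermitian Jordan triples from \cite[\S\S2--4]{Lo77}.

First let $\bar M$ be irreducible of compact type, with maximal holomorphic sectional curvature $4$. A vector $c\neq0$ is a tripotent if $\{c,c,c\}=2c$. Two tripotents $c,\tilde c$ are orthogonal if $\{c,c,\tilde c\}=0$. Every $u\neq0$ can be written uniquely as
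\[
u=t_1c_1+\dots+t_mc_m
\]
with distinct $t_j>0$ and orthogonal tripotents $c_j$. The numbers $k_j=|c_j|^2$ are integers. The non-zero \emph{singular values} of $u$ are the $t_j$, counted $k_j$ times. The \emph{rank} of $u$ is $\sum k_j$, and its \emph{support} is $\sum c_j$. For an odd function $F$ we put $F(u)=\sum F(t_j)c_j$. If $F$ is a polynomial, this is a linear combination of iterated triple products of $u$. A complex subspace is a Lie triple system if and only if it is closed under $\{\cdot,\cdot,\cdot\}$. If it contains $u$, it then contains all $c_j$.

Now let $\bar M$ be any simply connected Hermitian symmetric space, and let $e\in V=T_p\bar M$ be a unit vector. On each de Rham factor the triple product is zero or a real multiple of one as above. Decomposing $e$ in each factor and collecting terms, we obtain an orthogonal sum $e=e_1+\dots+e_m$ of non-zero vectors with
\[
D_ee_j=P_ee_j=\{e_j,e_j,e_j\}=2\lambda_je_j
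\]
and distinct real $\lambda_1,\dots,\lambda_m$. The vector $e_j$ is tangent to the compact, Euclidean or non-compact part of $\bar M$ according as $\lambda_j$ is positive, zero or negative. We put
\[
w_j=|e_j|^2,\qquad \kappa_j=\lambda_j/w_j,\qquad \lambda_0=0 .
\]
The Peirce decomposition $V=\bigoplus_{0\leq j\leq l\leq m}V_{jl}$ is an orthogonal decomposition into complex $P_e$-invariant subspaces $V_{jl}=V_{lj}$, with $e_j\in V_{jj}$ and
\begin{equation}\label{peirce}
D_e=\lambda_j+\lambda_l,\qquad P_e^2=4\lambda_j\lambda_l\qquad\text{on }V_{jl}.
\end{equation}
A de Rham factor in which $e$ has no component belongs to $V_{00}$. If $e_j$ is Euclidean, then $V_{jj}$ is the Euclidean factor. The images of $D_{e_j}$ and $P_{e_j}$ lie in $\sum_lV_{jl}$. If $\lambda_j\neq0$, then $V_{jj}=\CC e_j$ if and only if $e_j$ is a vector of rank one in an irreducible factor. If $\bar M$ is irreducible and $V_{jj},V_{ll}\neq0$, then $V_{jl}\neq0$.

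Let $\ca$ be the real span of the $e_j$ and $\ca_0=\ca\ominus\RR e$. Put $W_j=V_{jj}\ominus\CC e_j$ for $j\geq1$. Then $\calC$ is the sum of $\CC\ca_0$, $V_{00}$, the $W_j$ and the $V_{jl}$ with $j<l$. On $\ca$ we have $P_e=D_e$, and $e$ is a cyclic vector for this operator. Hence $P=D$ on $\ca_0$, and $b$ is a cyclic vector for $D|_{\ca_0}$. By interlacing, $D|_{\ca_0}$ has $m-1$ distinct eigenvalues, one strictly between any two consecutive numbers among $2\lambda_1,\dots,2\lambda_m$. For $m=2$ the eigenvalue is
\begin{equation}\label{delta}
\delta=2(\kappa_1+\kappa_2)w_1w_2 .
\end{equation}

We apply this to the normal field $e$ of a hypersurface $M$. On an open dense subset $M^\circ$, the multiplicities of the eigenvalues of $D_e$ and the number $m$ are locally constant. There the $e_j$ and $\lambda_j$ are smooth, and analytic if $M$ is. For $n_j=e_j/|e_j|$ we have $2X\kappa_j=4g(\{n_j,n_j,n_j\},\bar\nabla_Xn_j)=0$, so $\kappa_j$ is locally constant. If $\lambda_j\neq 0$, differentiating $\{e_j,e_j,e_j\}=2\lambda_je_j$ shows that $\bar\nabla_Xe_j\in\sum_lV_{jl}$. For a Euclidean component this is clear. In particular,
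\begin{equation}\label{perp}
\bar\nabla_Xe_j\perp V_{00}\quad\text{and}\quad \bar\nabla_Xe_j\perp e_l\ \ (l\neq j).
\end{equation}
Thus $A$, and with it $B$, vanishes on $V_{00}$. \emph{For a contact hypersurface we therefore have $V_{00}=0$ on $M^\circ$.}

\section{The Hopf principal curvature}\label{hopf}

\begin{prop}\label{reeb}
We have $\alpha'=0$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $M$ is a contact hypersurface and $n\geq3$;
\item[\rm(b)] $M$ is a Hopf hypersurface, $\bar M$ is irreducible of compact type, and $n\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\alpha'\neq0$ on a connected open subset of $M^\circ$. By \eqref{first} and \eqref{second}, $P^2$ is a real multiple of $B$ and $PS$ is a complex multiple of $B$. If $P=0$, then $B=0$ by \eqref{first}. So at each point $B=\mu P^2$ for some real $\mu\neq0$. As $S$ commutes with $B$, it preserves $\im P$, and there $S=sP$ with $s\in\CC$. Now \eqref{quad} gives
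\begin{equation}\label{poly}
D=-S^2\ \text{ on }\ker P,\qquad DP^{-2}=\mu^2P^2-(\alpha\mu+|s|^2)\ \text{ on }\im P .
\end{equation}

In case (a), $P^2=f/\mu$ is a non-zero scalar, and so $D$ is a scalar too. In case (b), $\ker P=\sum_{j\geq0}V_{0j}$. For $j\geq1$ the operator $D$ is positive on $V_{0j}$, so $V_{0j}=0$ by \eqref{poly}. Then $V_{00}=0$ by irreducibility. In both cases $P$ is invertible, and so is $B$. If $m=1$, then $b=0$ and $d\alpha=\alpha'\eta$. This forces $d\eta=0$ on $\calC$, that is, $B=0$. Hence $m\geq2$.

On $\CC\ca_0\oplus\bigoplus W_j$ we have $P^2=D^2$, and $D$ has only one eigenvalue there. This is clear in case (a). In case (b) it holds because the equation $1/x=\mu^2x^2-(\alpha\mu+|s|^2)$ has only one positive solution. By interlacing, $m=2$ and $W_1=W_2=0$. Thus $\calC=\CC\ca_0\oplus V_{12}$, and $V_{12}\neq0$ because $n\geq3$ or $\bar M$ is irreducible.

In case (b) the $e_j$ have rank one, so $\kappa_j=1$, $\lambda_1+\lambda_2=1$ and $\delta=4\lambda_1\lambda_2$. Hence $DP^{-2}=1/\delta$ on both summands of $\calC$. By \eqref{poly}, $P^2$ and $D$ are scalars in this case too. In both cases we obtain $\delta=\lambda_1+\lambda_2$ and $\delta^2=4\lambda_1\lambda_2$, which contradicts $\lambda_1\neq\lambda_2$.
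\end{proof}

\begin{prop}\label{structure}
Let $M$ be a Hopf hypersurface with $\alpha'=0$. Then $B$ and $S$ commute with $D$ and $P$, and:
\begin{enumerate}
\item[\rm(i)] $\alpha S=P$ on $\im P$;
\item[\rm(ii)] $A=\alpha$ on $J\ca$;
\item[\rm(iii)] $A=2B-\alpha$ and $\alpha B=\alpha^2+D$ on $\ca_0$.
\end{enumerate}
\end{prop}

\begin{proof}
The commutation relations follow from \eqref{quad} and \eqref{first}. Then \eqref{second} gives $P(\alpha S-P)=0$, which proves (i). Since $\grad\alpha=-2b$, the symmetry of the Hessian and \eqref{flow} give
\[
g(\alpha Jb,X)=g(\nabla_Xb,\xi)=-g(b,\phi AX)=g(AJb,X).
\]
So $AJb=\alpha Jb$. As $A$ commutes with $D$ and $b$ is cyclic in $\ca_0$, (ii) follows. This means that $B-S=\alpha$ on $\ca_0$. There we get $A=2B-\alpha$ and $D=(B+S)(B-S)-\alpha B=\alpha(B-\alpha)$.
\end{proof}

\section{The homogeneous contact hypersurfaces}\label{hom}

Consider a Hopf hypersurface with constant $\alpha$ and constant $B=f>0$ such that
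\begin{equation}\label{model}
\{e,e,e\}=2\kappa e,\qquad\kappa\neq0,\qquad \alpha f=-2\kappa .
\end{equation}
We allow $n=1$, where the condition on $B$ is empty. We have $m=1$ and $V_{00}=0$, so $e$ is balanced. Write $W_1=W^+\oplus JW^+$, where $P=2\kappa$ on $W^+$. By Proposition \ref{structure}(i), $S=-f$ on $W^+$. By \eqref{quad}, $S^2=f^2+\kappa$ on $V_{01}$. So there is an orthogonal splitting $V_{01}=U\oplus JU$ with the following eigenvalues:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
 & \RR\xi & W^+ & JW^+ & U & JU\\ \hline
\bar R_e & 4\kappa & 0 & 4\kappa & \kappa & \kappa\\
A & -2\kappa/f & 0 & 2f & f-\sqrt{f^2+\kappa} & f+\sqrt{f^2+\kappa}
\end{array}
\end{equation}
We rescale so that $\kappa=\pm1$ and follow the geodesics $\exp(-te)$. The corresponding Jacobi fields have initial values $X$ and initial derivatives $-AX$ (see \cite[Section 10.2]{BCO16}).

\emph{Suppose that $f^2+\kappa>0$.} If $\kappa=1$, write $f=\cot 2r$ with $0<r<\frac\pi4$. If $\kappa=-1$, write $f=\coth 2r$. The last row of \eqref{table} becomes
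\[
(-2\tan 2r,\,0,\,2\cot 2r,\,-\tan r,\,\cot r)\quad\text{or}\quad(2\tanh 2r,\,0,\,2\coth 2r,\,\tanh r,\,\coth r).
\]
At $t=r$ the Jacobi fields with $X\in JW^+\oplus JU$ vanish. Those with $0\neq X\in\RR\xi\oplus W^+\oplus U$ are non-zero and have zero derivative. So $\exp(-re)$ locally maps $M$ onto a Lagrangian submanifold $\Sigma$. The velocities of the geodesics fill an open subset of the unit normal bundle of $\Sigma$, and their shape operators vanish. Hence $\Sigma$ is totally geodesic. The kernel of $\bar R_e$ on $\RR e\oplus JW^+\oplus JU$ is $\RR e$. Since $J$ preserves $\bar R$, it follows that $\Sigma$ has rank one.

\emph{Suppose that $f^2+\kappa=0$.} Then $\bar M$ is of non-compact type and $A=\sqrt{-\bar R_e}$. The Jacobi fields have non-increasing length, so the geodesics $\exp(-te)$ are mutually asymptotic. Thus $M$ lies in a horosphere.

\emph{Suppose that $f^2+\kappa<0$ and $n\geq3$.} Then $V_{01}=0$, $f=\tanh2r$ and $\alpha=2\coth2r$. As in the first case, $M$ is locally a tube of radius $r$ around a totally geodesic submanifold, whose tangent space is now the parallel translate of $\calC$. So $\calC$ is a Lie triple system. As $V=V_{11}$, the space $\bar M$ is the tube domain of the Euclidean Jordan algebra $\RR e\oplus W^+$ with product $x\circ y=\{x,e,y\}/2\kappa$. For $x,y,z\in W^+$ we have $g(\{x,e,y\},z)=g(\{x,z,y\},e)=0$. Hence $W^+\circ W^+\subset\RR e$, and the algebra is a spin factor. This means that $\bar M={Q^n}^*$ and that the focal submanifold is a piece of ${Q^{n-1}}^*$.

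We have proved the following.

\begin{prop}\label{models}
A hypersurface satisfying \eqref{model} is locally a tube around a real form $\Sigma$ of rank one with $\kappa_\Sigma=\kappa$ if $f^2+\kappa>0$. It is part of a horosphere with balanced normal vectors if $f^2+\kappa=0$. If $f^2+\kappa<0$ and $n\geq3$, it is locally a tube around ${Q^{n-1}}^*\subset{Q^n}^*$.
\end{prop}

Conversely, the hypersurfaces (i) and (ii) in Theorem \ref{thmA} are known to be contact hypersurfaces \cite{BS15,BS22}. A horosphere has shape operator $\sqrt{-\bar R_e}$. For balanced $e$ this is \eqref{table} with $f=\sqrt{-\kappa}$, so $B=f$.

Finally, let $e$ be a unit normal vector of a real form $\Sigma$ of rank one. The reflection in $T\Sigma$ is an automorphism of the triple product, and $\nu\Sigma\cap\ker\bar R_e=\RR e$. The vector $\{e,e,e\}$ lies in this intersection, so it equals $2\kappa_\Sigma e$. The reflection preserves $V_{00}$, $V_{01}$ and $W^+$, and $\bar R_e$ vanishes on $V_{00}\oplus W^+$. Hence $V_{00}\oplus W^+\subset T\Sigma$. The complex space $V_{00}$ is therefore zero, and $T\Sigma=\RR Je\oplus W^+\oplus U$ with $V_{01}=U\oplus JU$. The Jacobi fields above show that the tubes in (iii) have the shape operator \eqref{table}. So they are contact hypersurfaces.

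\section{The inhomogeneous contact hypersurfaces}\label{inhom}

\begin{prop}\label{exists}
The set $M_\Sigma$ is a closed real analytic contact hypersurface with $f=1$ and $\alpha=1-\tan^2d(x,o)$.
\end{prop}

\begin{proof}
Put $r_1=d(x,o)$, $r_2=d(y,\Sigma)$, $\psi_1=-\log\cos r_1$ and $\psi_2=\log\cosh(\sqrt2r_2)$. The function $\psi=\psi_1+\psi_2$ is analytic on $\{r_1<\frac\pi2\}$, and $M_\Sigma=\{e^{2\psi}=2\}$.

The level sets of $r_1$ are Hopf with $B=\cot r_1$ and $\alpha=2\cot2r_1$. By Section \ref{hom}, those of $r_2$ are Hopf with $B=\coth(\sqrt2r_2)/\sqrt2$ and $\alpha=\sqrt2\tanh(\sqrt2r_2)$. With dots denoting $d/dr_j$, in both cases
\[
\dot\psi_jB=1,\qquad \ddot\psi_j+\alpha\dot\psi_j=2 .
\]
So the Hessian $\mathcal H$ of $\psi$ satisfies $\mathcal HJ+J\mathcal H=2J$, first where $r_1r_2\neq0$ and then everywhere. Moreover,
\[
|\grad\psi|^2=1+e^{-2\psi_2}(e^{2\psi}-2).
\]
Hence $\grad\psi$ is a unit normal field along $M_\Sigma$, and there it is an eigenvector of $\mathcal H$ with eigenvalue $e^{2\psi_1}$. The shape operator is the restriction of $\mathcal H$. It follows that $A\xi=(2-e^{2\psi_1})\xi$ and $B=1$.
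\end{proof}

\begin{prop}\label{unique}
Let $M$ be a contact hypersurface with $n\geq3$ and $f=1$. Near a point of $M^\circ$ with $m\geq2$, it is an open part of some $M_\Sigma$. There $\alpha$ is the squared length of the component of $e$ tangent to $\bar M_2$.
\end{prop}

\begin{proof}
By Propositions \ref{reeb} and \ref{structure}, $D=\alpha(1-\alpha)$ and $A=2-\alpha$ on $\ca_0$. The eigenvalues of $D|_{\ca_0}$ are distinct, so $m=2$. Put
\[
\kappa_\pm=\kappa_1\pm\kappa_2,\qquad y=w_1-w_2,\qquad z=1-2\alpha .
\]
Then \eqref{delta} gives
\begin{equation}\label{conic}
1-z^2=2\kappa_+(1-y^2).
\end{equation}
The vector $u=w_2e_1-w_1e_2$ spans $\ca_0$. From \eqref{perp} and $e_1=w_1e+u$ we get $Xw_1=2g(AX,e_1)=2(2-\alpha)g(X,u)$. Together with \eqref{grad}, this gives
\[
u(y)=2(3+z)w_1w_2,\qquad u(z)=8(\lambda_1-\lambda_2)w_1w_2=4(\kappa_-+\kappa_+y)w_1w_2\neq0 .
\]
Differentiating \eqref{conic} along $u$, we find $\kappa_-z=3\kappa_+y$. As $z$ is not constant, \eqref{conic} shows that $\kappa_+\neq0$. So $y$ is a constant multiple of $z$, and comparing coefficients in \eqref{conic} gives $\kappa_+=\frac12$ and $y=\pm z$. We number the $e_j$ so that $y=z$. Then
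\[
\kappa_1=1,\qquad\kappa_2=-\tfrac12,\qquad\alpha=w_2\in(0,1),\qquad \lambda_1=1-\alpha .
\]

Since $V_{00}=0$, we have $\bar M=\bar M_1\times\bar M_2$, with $\bar M_1$ of compact type, $\bar M_2$ of non-compact type, and $e_j$ tangent to $\bar M_j$. By \eqref{quad}, $S^2=\lambda_1-D$. This equals $-\lambda_1<0$ on $W_1$, so $W_1=0$. Hence $\bar M_1$ has rank one, that is, $\bar M_1=\CC P^a(4)$. On $V_{01}$ we get $S=0$ and $A=1$.

Put $T_j=T\bar M_j\ominus\RR e_j$, so that $TM=\RR u\oplus T_1\oplus T_2$. The operator $A$ preserves $\RR u$ and $T_1=\RR Je_1\oplus V_{01}$, and therefore also $T_2$. Now $\bar\nabla_Xe_j$ is the $T\bar M_j$-component of $AX$. So $n_1$ is parallel along $\RR u\oplus T_2$, and $n_2$ is parallel along $\RR u\oplus T_1$. The functions $w_j$ are constant along $T_1\oplus T_2$. Consequently $n_j$ and $w_j$ descend locally to $\bar M_j$ under the submersion $M\to\bar M_j$. There $n_j$ is a geodesic unit field orthogonal to the level sets of $w_j$. These level sets are thus parallel hypersurfaces, with shape operator $A|_{T_j}/\sqrt{w_j}$.

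Write $w_1=\tan^2r_1$ with $0<r_1<\frac\pi4$. The level sets in $\bar M_1$ have principal curvature $2\cot2r_1$ on $\RR Jn_1$ and $\cot r_1$ on its complement. So they are pieces of concentric geodesic spheres of radius $r_1$. The level sets in $\bar M_2$ satisfy \eqref{model} with $(\kappa,f,\alpha)=(-\frac12,1/\sqrt{w_2},\sqrt{w_2})$. By Proposition \ref{models} they are pieces of tubes around one real form $\Sigma$ of rank one, with radius $r_2$ given by $w_2=2\tanh^2(\sqrt2r_2)$. The relation $w_1+w_2=1$ is the equation of $M_\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We have seen that all the listed hypersurfaces are contact hypersurfaces. Let $M$ be a connected contact hypersurface, scaled so that $f=1$. If $m=1$ at a point of $M^\circ$, then $V_{00}=0$ shows that $\bar M$ is Euclidean, of compact type, or of non-compact type. By Proposition \ref{unique}, either $m=1$ on all of $M^\circ$ or $m=2$ on all of $M^\circ$.

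Let $m=1$, so that $\{e,e,e\}=2\kappa e$. Then $\alpha$ is constant by \eqref{grad} and Proposition \ref{reeb}. If $\kappa=0$ or $W_1=0$, then $\bar M$ is a complex space form, and $M$ has constant principal curvatures by \eqref{quad}. In $\CC^n$ this leaves spheres and cylinders, and $B=f$ forces the axis of a cylinder to be Lagrangian. In $\CC P^n$ and $\CC H^n$ the assertion is read off from the classification of Hopf hypersurfaces with constant principal curvatures \cite{Ki86,Be89}.

Suppose that $\kappa\neq0$ and $W_1\neq0$. Differentiating $\{e,e,e\}=2\kappa e$ gives $(2D_e+P_e-2\kappa)A=0$. The operator in brackets equals $4\kappa$ on $W^+$, so $AW^+=0$. By Proposition \ref{structure}(i), $\alpha A=\alpha f+2\kappa$ on $W^+$. Hence \eqref{model} holds, and Proposition \ref{models} applies.

Outside the space forms we have now shown that an open subset of $M$ lies in one of the listed hypersurfaces, all of which are closed and analytic. By continuity, on all of $M$ the function $\alpha$ is either constant or the quadratic function of $e$ in Proposition \ref{unique}. So $\operatorname{tr}A=\alpha+(2n-2)f$ is an elliptic equation with analytic coefficients for $M$ as a local graph. Therefore $M$ is analytic \cite{Mo58}, and the inclusion extends to all of $M$.
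\end{proof}

\section{Modified tubes around complex submanifolds}\label{tubes}

From now on $\bar M$ is irreducible of compact type, normalized as in Section \ref{hss}, and $n\geq2$. Let $\pi:T\bar M\to\bar M$ be the projection and $\vartheta_u=g(u,d\pi\,\cdot)$ the canonical $1$-form. It restricts to a contact form on the unit tangent bundle $T^1\bar M$.

Let $\calU\subset T\bar M$ be the set of vectors whose singular values are less than $\frac\pi4$. On $\calU$ we define
\[
\Theta(u)=\tfrac12\tan(2u),\qquad\Phi(u)=\prod_a\cos(2u_a).
\]
The map $\Theta:\calU\to T\bar M$ is an analytic diffeomorphism \cite[\S3]{Lo77}. In terms of $v=\Theta(u)$, the function $\Phi^{-2}=\prod(1+4v_a^2)$ is a polynomial with positive radial derivative for $v\neq 0$. So for $0<\rho<1$ the map $u\mapsto\Theta(u)/|\Theta(u)|$ identifies $\Phi^{-1}(\rho)$ analytically with $T^1\bar M$. The time-one map $\Psi$ of the geodesic flow preserves $\Phi^{-1}(\rho)$. It therefore induces an analytic diffeomorphism $\Psi_\rho$ of $T^1\bar M$. On vectors of rank one, $\Psi_\rho$ is the geodesic flow at the time $r<\frac\pi4$ given by $\cos2r=\rho$. We let $\Psi_0$ be the geodesic flow at time $\frac\pi4$.

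\begin{prop}\label{transf}
The map $\Psi_\rho$ is a contact transformation. At $u=\sum r_jc_j\in\calU$, the differential of $\Theta\circ\Psi$ sends the vertical vector $Jc_j$ to a positive multiple of the vector whose horizontal and vertical parts both equal the parallel translate of $Jc_j$.
\end{prop}

\begin{proof}
A tangent vector of $\Phi^{-1}(\rho)$ at $u$ corresponds to a Jacobi field $Y$ along $\gamma(t)=\exp(tu)$. The gradient of $-\frac14\log\Phi$ on each fibre is $\Theta$, so $g(\Theta(u),\dot Y(0))=0$. The field $\Theta(\dot\gamma)$ is parallel and lies in $\ker\bar R_{\dot\gamma}$. Thus $g(\Theta(\dot\gamma),Y)$ is affine in $t$ with slope zero. This proves the first claim.

The vertical vector $r_jJc_j$ gives $Y(t)=\frac12\sin(2r_jt)Jc_j$. The differential of $\Theta$ preserves horizontal lifts. Rotating $c_j$ in $\CC c_j$ shows that it multiplies the vertical vector $Jc_j$ by $\tan(2r_j)/2r_j$. So both parts of the image are $\frac12\sin(2r_j)Jc_j$.
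\end{proof}

\begin{prop}\label{converse}
Let $N$ be a complex submanifold whose normal spaces are Lie triple systems. Wherever $\exp$ is an immersion on $\nu N\cap\Phi^{-1}(\rho)$, the modified tube $T_\rho(N)$ is a Hopf hypersurface, with $\alpha=1/|\Theta(u)|$ at $\exp(u)$.
\end{prop}

\begin{proof}
The maps $\Theta^{\pm1}$ preserve the normal spaces, so $\nu N\cap\Phi^{-1}(\rho)$ corresponds to the unit normal bundle $\nu^1N$. As $\Psi_\rho(\nu^1N)$ is Legendrian, $v=\Theta(\Psi u)$ is a normal field of $T_\rho(N)$. The vertical vectors $Jc_j$ are tangent to $\nu N\cap\Phi^{-1}(\rho)$. Proposition \ref{transf} gives $\bar\nabla_{Jc_j}v=Jc_j$, and hence $\bar\nabla_{Jv}v=Jv$.
\end{proof}

This applies to the orbits in Theorem \ref{thmB}. Indeed, let $\cg=\ch\oplus\cq$ be the eigenspace decomposition of an involution. The normal space at $q$ of the $H^\CC$-orbit through $q$ is the intersection of the two Lie triple systems $T_q\bar M\cap\cq$ and $J(T_q\bar M\cap\cq)$.

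The simplest case is a point $o$. The map $\exp_o$ embeds $\calU\cap T_o\bar M$. If $\bar M$ has rank at least two, $|v|$ is not constant on $\{\prod(1+4v_a^2)=\rho^{-2}\}$. We obtain:

\begin{cor}\label{sphere}
If $\bar M$ has rank at least two, then $T_\rho(\{o\})$ is an embedded sphere and a Hopf hypersurface with non-constant Hopf principal curvature.
\end{cor}

Now let $M$ be any connected Hopf hypersurface. By Proposition \ref{reeb}, $\alpha'=0$. If $\alpha\equiv0$, then $P=0$ by \eqref{second}, so $e$ has rank one. In this case we put $\rho=0$ and choose an orientation locally.

Otherwise we consider $v=e/\alpha=\sum v_jc_j$ on the set $\{\alpha\neq0\}$. For $X\in TM$ and $y\in\ca$ we have
\[
g(\bar\nabla_Xv,y)=g(X,y+2D_vy).
\]
For $y=e$ this follows from \eqref{grad}, and for $y\in\ca_0$ from Proposition \ref{structure}(iii). Taking $y=c_j$ and using \eqref{perp}, we obtain on $M^\circ$
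\begin{equation}\label{closed}
g(c_j,\cdot)|_{TM}=\frac{k_j\,dv_j}{1+4v_j^2}.
\end{equation}
Therefore $d\log\prod(1+4v_j^2)^{k_j}=8g(v,\cdot)|_{TM}=0$. The product is smooth and $M^\circ$ is dense, so it is constant on each component of $\{\alpha\neq0\}$. It is at least $1+4/\alpha^2$, so each component is closed. Hence $\alpha$ has no zeros, and the product is a constant $\rho^{-2}$ with $0<\rho<1$. We orient $M$ so that $\alpha>0$.

In both cases,
\[
\ell=\Psi_\rho^{-1}\circ e:M\to T^1\bar M
\]
is a Legendrian immersion. We identify $T^1\bar M/S^1$ with the complex contact manifold $\PP(T^*\bar M)$ by sending $u$ to the covector $g(\cdot,u)+ig(\cdot,Ju)$.

\begin{thm}\label{legendre}
Locally, $\ell(M)$ is an open part of the circle bundle over a complex Legendrian submanifold $\calL\subset\PP(T^*\bar M)$. In particular, $M$ is real analytic. Near each point of an open dense subset of $M$, the image of $\ell$ is open in $\nu^1N$ for a complex submanifold $N$ whose normal spaces are Lie triple systems.
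\end{thm}

\begin{proof}
Let $\rho>0$. By Proposition \ref{structure}(ii) and \eqref{grad}, $\bar\nabla_{Jc_j}v=Jc_j$. Proposition \ref{transf} then shows that at each of its points $u=\sum t_jc_j$, the submanifold $\ell(M)$ is tangent to all the vertical vectors $Jc_j$. The same holds for $\rho=0$, because $A\xi=0$ and the Jacobi field $\sin(2t)J\dot\gamma$ has zero derivative at $t=\frac\pi4$.

In particular $\ell(M)$ is tangent to the circle action. So it lies locally over a submanifold $\calL$ of real dimension $2n-2$. Since $\vartheta$ vanishes on $\ell(M)$, circle invariance shows that $g(Ju,d\pi\,\cdot)$ vanishes too. Hence $\calL$ is an integral manifold of the holomorphic contact distribution. The complex span of a tangent space of $\calL$ is then isotropic, and so has complex dimension at most $n-1$. Thus $\calL$ is complex and Legendrian. As $\Psi_\rho$ is analytic, so is $M$.

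Where the projection $\calL\to\bar M$ has constant rank, its image is locally a complex submanifold $N$. Then $\ell(M)\subset\nu^1N$, and the dimensions agree. The tangency above gives $c_j\in\nu_qN$. Hence $\{u,u,u\}\in\nu_qN$ for an open set of $u\in\nu_qN$. By polarization, $\nu_qN$ is closed under the triple product.
\end{proof}

\section{Normal vectors of rank one}\label{rankone}

We extend $g$ to an invariant inner product on $\cg$. The value at $p$ of a Killing field is its orthogonal projection to $T_p\bar M\subset\cg$, and $\bar R_u=-\ad(u)^2$ on $T_p\bar M$.

Let $c$ be a tripotent, and let $V_a$ be the $a$-eigenspace of $D_c$ for $a=0,1,2$. Write $V_2=V_2^+\oplus JV_2^+$, where $P_c=2$ on $V_2^+$. Then $\bar R_c$ equals $4$ on $JV_2^+$, equals $1$ on $V_1$, and vanishes on $V_2^+\oplus V_0$. So the $ai$-eigenspaces $\cg_a$ of $\ad(c)$ define a grading
\begin{equation}\label{grading}
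\cg^\CC=\cg_{-2}\oplus\dots\oplus\cg_2,\qquad \dim_\CC\cg_{\pm1}=\dim_\RR V_1,\qquad\dim_\CC\cg_{\pm2}=\dim_\CC V_2 .
\end{equation}

Let $c$ have rank one, and put $h=\dim_\CC V_1$. Then $c+iJc$ is a long root vector, and \eqref{grading} is conjugate to the contact grading that defines $\calZ$. So $\dim_\CC\calZ=2h+1$. The vectors of rank one determine the closed $G^\CC$-orbit $\calR\subset\PP(T^*\bar M)$. Its fibres over $\bar M$ have tangent space $V_1$, so $\dim_\CC\calR=n+h$. The moment map of $T^*\bar M$ induces a homogeneous holomorphic fibration
\[
\Pi:\calR\to\calZ,\qquad[u]\mapsto[u+iJu],
\]
with fibres of dimension $n-1-h$. On the cones over $\calR$ and $\calZ$, the canonical $1$-form and the contact form take the same value $g(u+iJu,Y)$ on the vector fields induced by $Y\in\cg^\CC$. So the first form is the pullback of the second.

Suppose that $e$ has rank one everywhere. Then $\rho=\cos2r$ and $\alpha=2\cot2r$ with $0<r\leq\frac\pi4$, and the Legendrian submanifold $\calL$ in Theorem \ref{legendre} lies in $\calR$. The space $d\Pi(T\calL)$ is isotropic, so its dimension is at most $h$. The kernel of $d\Pi$ on $T\calL$ has dimension at most $n-1-h$. As $\dim_\CC\calL=n-1$, equality holds in both estimates. So $\calL$ is locally open in $\Pi^{-1}(\Lambda)$ for a Legendrian submanifold $\Lambda\subset\calZ$.

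Conversely, $\Pi^{-1}(\Lambda)$ is Legendrian for every Legendrian $\Lambda$. The circle bundle over it is Legendrian in $T^1\bar M$, and so is its image under the geodesic flow. The circles give the Jacobi fields $\frac12\sin(2t)J\dot\gamma$. Hence $A\xi=2\cot(2r)\xi$ on $M_r(\Lambda)$. This establishes the first case of Theorem \ref{thmB}.

\begin{thm}\label{caseA}
A real hypersurface is Hopf with unit normal vectors of rank one if and only if it is locally an immersed part of some $M_r(\Lambda)$.
\end{thm}

\section{Normal vectors of higher rank}\label{higher}

We use the following result of Yamaguchi \cite[Section 5]{Ya93}, which rests on Tanaka's prolongation theory.

\begin{thm}[Yamaguchi]\label{yam}
Let $\cg^\CC=\bigoplus\cg_a$ be a graded complex simple Lie algebra whose negative part is generated by $\cg_{-1}$. Let $\calF$ be the associated flag manifold and $\calD$ the invariant holomorphic distribution defined by $\cg_{-1}$. Assume that the grading is not of depth one, is not a contact grading, and is not isomorphic to $(A_l,\{\alpha_1,\alpha_j\})$ or $(C_l,\{\alpha_1,\alpha_l\})$. Then every holomorphic vector field on a connected open subset of $\calF$ that preserves $\calD$ is induced by a unique element of $\cg^\CC$.
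\end{thm}

Suppose that $e$ has rank at least two somewhere. Then $\rho>0$. The rank is lower semicontinuous, so we can choose a small connected open set $M_1\subset M^\circ$ on which $e$ has constant rank $k\geq2$ and $\ell(M_1)$ is open in $\nu^1N$, as in Theorem \ref{legendre}. We take $N=\pi(\ell(M_1))$, and shrink $M_1$ and $N$ when necessary.

\begin{prop}\label{involution}
There is an involutive automorphism $\tau$ of $\cg$ whose $(-1)$-eigenspace $\cq$ contains every normal space of $N$.
\end{prop}

\begin{proof}
Let $c$ be the support of $e$, with Peirce spaces $V_0,V_1,V_2$.

\emph{Case 1: $V_1=0$.} By irreducibility $V=V_2$, so $P_u$ is invertible for $u\in\ell(M_1)$. Let $q=\pi(u)$, and extend $u$ to a normal field of $N$ with $\nabla^\perp u=0$ at $q$. The symmetric operators $D_u$ and $P_u$ preserve $\nu_qN$, and hence $T_qN$. Differentiating the normal field $\{u,u,u\}$ gives
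\[
A^N_{\{u,u,u\}}=2D_uA^N_u+P_uA^N_u .
\]
The shape operators $A^N$ of a complex submanifold are antilinear, so the linear term $P_uA_u^N$ vanishes. Thus $A^N_u=0$ for an open set of $u$ in each normal space, and $N$ is totally geodesic. Both $T_qN$ and $\nu_qN$ are now Lie triple systems, so the reflection in $T_qN$ preserves $\bar R$. It extends to an involutive isometry that fixes $N$ and acts as $-1$ on $\nu N$. Let $\tau$ be the induced automorphism of $\cg$.

\emph{Case 2: $V_1\neq0$.} The tripotents of rank $k$ form one $G$-orbit in $T\bar M$. Regarded as a $\cg$-valued function, $c$ is therefore an analytic Gauss map
\[
\Gamma:M_1\to\calF
\]
into an adjoint orbit $\calF\subset\cg$. Each $x\in\calF$ defines a grading \eqref{grading} and a parabolic subalgebra $\cb_x=\cg_0\oplus\cg_1\oplus\cg_2$. This identifies $\calF$ with the flag manifold of the grading. The Kirillov--Kostant form $\Omega$ is, up to sign, a K\"ahler form on $\calF$. The subspace $\calD_x\subset T_x\calF=[\cg,x]$ is the $(-1)$-eigenspace of $\ad(x)^2$.

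We check the hypotheses of Theorem \ref{yam}. The highest root has degree $2$ and $\cg_1\neq0$, so every simple root has degree $0$ or $1$. Hence $\cg_{-1}$ generates the negative part. The grading has depth two, and it is not a contact grading because $\dim\cg_2\geq k\geq2$. The exceptional grading of $C_l$ has depth three. In type $A_l$ the element $c$ has eigenvalues $\pm i$ on $\CC^{l+1}$, each with multiplicity $k$, and all its other eigenvalues are zero. The marked roots are thus $\alpha_k$ and $\alpha_{l+1-k}$, neither of which is an end node. So the theorem applies.

\emph{Step 1: the Gauss image is Lagrangian.} The map $T\bar M\to\cg$ is the moment map, so on each $G$-orbit it pulls $\Omega$ back to $\pm d\vartheta$. Hence $\Gamma^*\Omega=\pm d(g(c,\cdot)|_{TM})$, which vanishes by \eqref{closed}. Moreover,
\[
d\Gamma(X)=\bar\nabla_Xc+[X,c],
\]
where the first term lies in $T_p\bar M$ and the second in the isotropy algebra. So $d\Gamma$ is injective on $V_1\oplus JV_2^+\subset T_pM$. By \eqref{grading}, the real dimension of this space is $\dim_\CC\calF$. Thus $\Gamma$ has constant rank, and we may assume that $L=\Gamma(M_1)$ is an analytic Lagrangian submanifold.

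\emph{Step 2: $TL\cap\calD$ is a real form of $\calD$.} We have $V_1=\ker P\ominus\ker D$, so $AV_1\subset V_1$ by Proposition \ref{structure}. Fix $p\in M_1$, and choose an odd polynomial $F$ with value $1$ and derivative $0$ at each non-zero singular value of $e(p)$. Then $c$ and $F(e)$ agree to first order at $p$. The Peirce rules $\{V_1,V_2,V_2\}\subset V_1$ and $\{V_2,V_1,V_2\}=0$ give $\bar\nabla_Xc=dF_e(AX)\in V_1$ for $X\in V_1$. Hence $d\Gamma(V_1)\subset V_1\oplus[V_1,c]=\calD_c$. The space $d\Gamma(V_1)$ is totally real, and its real dimension is the complex rank of $\calD$. This proves the claim.

\emph{Step 3: reflection in $L$.} Since $L$ is analytic and maximally totally real, it is locally the fixed set of an antiholomorphic involution $\sigma$. By Step 2, the holomorphic distributions $\calD$ and $\sigma_*\calD$ agree along $L$, and so they agree near $L$. By Theorem \ref{yam}, $\sigma_*$ is an antilinear involutive automorphism $\tau$ of $\cg^\CC$. It satisfies $\tau\cb_x=\cb_x$ for $x\in L$.

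\emph{Step 4: $\tau$ preserves $\cg$ and equals $-1$ on $L$.} Parallel translation along $\exp(tu)$ is given by $e^{t\,\ad(u)}$, which fixes the support of $u$. So $L$ is also the set of supports of the vectors in $\ell(M_1)$. Let $x$ be the support of $u\in\ell(M_1)$, and let $J$ be the complex structure at $\pi(u)$. The circle $y=\cos(s)x+\sin(s)Jx$ lies in $\calF$, and it lies in $L$ for small $s$. The condition $\tau\cb_y=\cb_y$ is analytic in $y$, so it holds on the whole circle. In particular $\tau\cb_{-x}=\cb_{-x}$.

Consequently $\tau$ preserves $\cg_0=\cb_x\cap\cb_{-x}$ and the nilradicals $\cn_\pm$ of $\cb_{\pm x}$. It then preserves $\cg_{\pm2}=[\cn_\pm,\cn_\pm]$ and $\cg_{\pm1}=\cn_\pm\cap\cg_{\mp2}^\perp$, where $\perp$ refers to the Killing form. So $\tau$ fixes the grading element $-ix$, that is, $\tau x=-x$.

Let $\theta$ be the conjugation of $\cg^\CC$ with respect to $\cg$. Since $\theta\cb_x=\cb_{-x}$, the complex linear automorphism $\tau\theta\tau\theta$ preserves $\cb_x$ for all $x\in L$. It induces a biholomorphism of $\calF$ that fixes $L$ pointwise and is therefore the identity. As $\cg^\CC$ acts effectively on $\calF$, we get $\tau\theta=\theta\tau$. Thus $\tau$ restricts to an involution of $\cg$, and $L\subset\cq$.

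Finally, let $u=\sum t_jc_j\in\ell(M_1)$ have support $x$. A small rotation of $c_j$ in $\CC c_j$ keeps $u$ in $\ell(M_1)$. Hence $x+(\cos s-1)c_j+\sin(s)Jc_j\in\cq$ for small $s$. It follows that $c_j\in\cq$, and so $u\in\cq$. These vectors $u$ span the normal spaces of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Analyticity was proved in Theorem \ref{legendre}. Case (A) and its converse are Theorem \ref{caseA}, and the converse for $T_\rho(O)$ follows from Proposition \ref{converse}.

Suppose that some normal vector has rank at least two, and let $\cg=\ch\oplus\cq$ be given by Proposition \ref{involution}. The Killing fields in $\ch=\cq^\perp$ are tangent to $N$. As $N$ is complex, so are the vector fields in $\ch^\CC$. The group $H^\CC$ has finitely many orbits on the flag manifold $\bar M$ \cite{Ma79}. They are locally closed subvarieties, and the boundary of each consists of orbits of smaller dimension. Let $O$ have the largest dimension among the orbits that meet $N$. Then $N\cap O$ is open in $N$. It is also open in $O$, because $TO\subset TN$ along it. So $\ell$ maps a non-empty open subset of $M$ into $\nu^1O$.

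The closure $Y$ of $\nu^1O/S^1$ in $\PP(T^*\bar M)$ is a projective variety, and the complement of $\nu^1O/S^1$ in $Y$ is a closed subvariety $Y_0$. The map $M\to\PP(T^*\bar M)$ induced by $\ell$ is real analytic, and $M$ is connected. So its image lies in $Y$, and the preimage of $Y_0$ is closed and nowhere dense. The rest of $M$ lies in $\pi(\Psi_\rho(\nu^1O))=T_\rho(O)$.
\end{proof}

\end{document}
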